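# BERYLLIUM AND CNO NEUTRINOS FROM (almost) ANY SUN

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We prove inequalities that tie the Be, $^{15}$O and $^{17}$F neutrino fluxes to the B flux, for arbitrary profiles of temperature, density and composition within broad limits. We then confront them with the data. The $^{17}$F flux is below $2.6\cdot10^7$ cm$^{-2}$s$^{-1}$, a fifth of what experiments allow when standard flux ratios are not imposed. The pp, Be and B fluxes require a helium fraction of at least $0.345\pm0.015$ somewhere in the core. Lastly we examine what a CNO measurement can establish without a solar model.

## 1. Introduction

Our purpose is to find what can be said about Be and CNO neutrinos when the structure of the solar core is left free. Fiorentini and Ricci [1] combined the solar luminosity with the data of 1995 and found $\Phi_{\rm Be+CNO}\le0.7\cdot10^9$ cm$^{-2}$s$^{-1}$ for non-oscillating neutrinos. From power laws in the central temperature they argued that neither a colder nor a hotter Sun could comply. Oscillations have since removed the conflict. The modern version of their analysis [2], which includes Borexino [3], gives the Be and B fluxes to 2% and the CNO flux to about 13%.

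The model-independent solar physics in that analysis is still just the luminosity constraint and the counting inequalities [4]

$$\Phi_{\rm Be}+\Phi_{\rm B}\le\Phi_p\equiv\Phi_{pp}+\Phi_{pep},\qquad \Phi_{\rm F}\le\Phi_{\rm O}\le\Phi_{\rm N}.\tag{1}$$

The quoted CNO precision is reached by taking the ratios of the $^{13}$N, $^{15}$O and $^{17}$F fluxes from standard solar models (SSMs). Sharper relations among the fluxes have come from perturbing an SSM [5–7], or from seismic models [8], most recently with parametrized composition profiles [9]. The nearest precedent to our approach is the lower limit on $\Phi_{\rm Be}$ of Ricci, Villante and Lissia [10], which needs only helioseismology, $\Phi_{\rm B}$ and the central hydrogen abundance.

We will add to (1) an upper bound for Be neutrinos and two-sided bounds for $^{15}$O and $^{17}$F neutrinos. No reference model, opacity, transport equation or profile shape enters. The gain is in generality, in the $^{17}$F limit and in what neutrinos say about helium. We do not reduce the experimental error on the Be flux.

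## 2. How many Be and CNO neutrinos can the Sun make?

Let $X$, $Y$, $X_{14}$ and $X_{16}$ be the local fractions of nucleons in H, $^4$He, $^{14}$N and $^{16}$O. They equal the mass fractions to within 1%. With $T_6=T/10^6$ K we put

$$t=T_6^{-1/3},\qquad y=\frac{n_4}{n_1}=\frac{Y}{4X},\qquad m=\frac{n_e}{n_1}=\frac{1+X}{2X}.$$

The reaction rates per unit volume are

$$r_{11}=\tfrac12n_1^2k_{11},\quad r_{33}=\tfrac12n_3^2k_{33},\quad r_{34}=n_3n_4k_{34},\quad r_{\rm Be}=n_7n_ek_e,$$
$$r_{\rm B}=n_7n_1k_{17},\quad r_{\rm O}=n_{14}n_1k_{114},\quad r_{\rm F}=n_{16}n_1k_{116}.$$

The fluxes, summed over flavours and given in cm$^{-2}$s$^{-1}$, are $\Phi_i=\int r_i\,dV/4\pi({\rm A.U.})^2$, with $\Phi_{11}=\Phi_{pp}$. We make four assumptions about the matter in which reactions occur.

a) *The rates are thermonuclear*, with $T_6\le20$. In cm$^3$s$^{-1}$ they are [11,12]

$$k_{ij}=1.3005\cdot10^{-12}\,a_{ij}\,s_{ij}\,T_6^{-2/3}\,e^{-\tau+Z_iZ_j\Lambda},\qquad\tau=\beta_{ij}t,\tag{2}$$

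$$s_{ij}=1+\frac5{12\tau}+\frac{S'}{S}k_BT\Big(\frac\tau3+\frac{35}{36}\Big)+\frac{S''}{2S}(k_BT)^2\Big(\frac{\tau^2}9+\frac{89\tau}{108}\Big),$$

$$k_e=9.30\cdot10^{-33}\,T_6^{-1/2}s_e,\qquad s_e=1+0.004(T_6-16),\tag{3}$$

with the constants of Table 1. Eq. (3) is recommended for $10<T_6<16$ and we extend it upwards. Below $T_6=10$ we use only that $k_e$ grows as $T$ falls. The screening parameter, about 0.05 in SSMs, may vary freely in $0\le\Lambda\le0.06$. A $^7$Be nucleus lives for months and is destroyed where it is made, so $r_{34}=r_{\rm Be}+r_{\rm B}$.

b) *$^3$He is balanced.* Its total amount is not decreasing:

$$2\Phi_{33}+\Phi_{34}\le\Phi_p.\tag{4}$$

Where $T_6\ge10$ it is in local equilibrium, $r_{11}=2r_{33}+r_{34}$, the small pep and hep terms being neglected. In colder matter it is at most three times its equilibrium value.

c) *The composition is not extreme:* $0.30\le X\le0.75$ and $1-X-Y\le0.025$. All the central values found in [9] lie in this range.

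d) *The sound speed is bounded.* The helioseismic sound speed peaks at about $5.1\cdot10^7$ cm/s [13], that is $P/\rho\approx1.57\cdot10^{15}$ cm$^2$s$^{-2}$. We allow $1.60\cdot10^{15}$ everywhere, including the poorly resolved centre. With the ideal gas law, the assumption reads

$$T_6\le T_s(X)\equiv\frac{77}{3+5X}.\tag{5}$$

Table 1. Nuclear input. Here $\beta_{ij}=42.487(Z_i^2Z_j^2A)^{1/3}$ and $a_{ij}=(Z_iZ_j/A)^{1/3}S(0)$, with $A$ the reduced mass in atomic mass units. The $S$ factors are from [14]. The derivatives for 17 and 114 are from [12].

| $ij$ | $\beta_{ij}$ | $S(0)$ (MeV b) | $a_{ij}$ | $S'/S$ (MeV$^{-1}$) | $S''/S$ (MeV$^{-2}$) |
|---|---|---|---|---|---|
| 11 | 33.804 | $4.09\cdot10^{-25}$ | $5.141\cdot10^{-25}$ | 11.0 | 242 |
| 33 | 122.757 | 5.21 | 7.213 | −0.94 | 4.3 |
| 34 | 128.260 | $5.61\cdot10^{-4}$ | $7.433\cdot10^{-4}$ | −0.54 | 0 |
| 17 | 102.625 | $2.05\cdot10^{-5}$ | $3.395\cdot10^{-5}$ | −1.5 | 11 |
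| 114 | 152.281 | $1.68\cdot10^{-3}$ | $3.281\cdot10^{-3}$ | −2.0 | 26.5 |
| 116 | 166.925 | $1.09\cdot10^{-2}$ | $2.219\cdot10^{-2}$ | −4.5 | 28.5 |

Our results are the following.

**Beryllium.** *Assumption a) and eq. (4) alone imply*

$$\Phi_{\rm Be}^3\le290\,H\,\Phi_p\,(\Phi_p-\Phi_{\rm Be})\,(\Phi_{\rm B}+10^{-5}\Phi_{\rm Be}),\qquad H=\max\frac{Y^2(1+X)}{32X^3}.\tag{6}$$

**CNO.** *Let the superscripts $\pm$ denote the largest and smallest values in the burning region, and put*

$$\Psi=3.3\,\Phi_{\rm Be}+7100\,\Phi_{\rm B}+0.0051\,\Phi_{pp}.$$

*Assumptions a)–d) imply*

$$5700\,X_{14}^-\,\Phi_{\rm B}\le\Phi_{\rm O}\le X_{14}^+\,\Psi,\tag{7}$$

$$62\,X_{16}^-\,\Phi_{\rm B}\le\Phi_{\rm F}\le0.0195\,X_{16}^+\,\Psi.\tag{8}$$

The profiles need not be monotonic or even spherical. Eq. (6) also covers models in which $^3$He is mixed out of equilibrium [15]. The proofs are in Sections 4–6.

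The coefficients refer to the central values of Table 1. We adopt errors of 1.5% on $S_{11}$, 6.5% on $S_{33}$, 5% on $S_{34}$, 3.4% on $S_{17}$, 8.4% on $S_{114}$ and 2% on $k_e$. Through eq. (12) below, they give 13% on the coefficient in (6) and about 11% on those in (7). In (8), $S_{116}$ takes the place of $S_{114}$.

## 3. The bounds, the data and standard solar models

We take the measured fluxes from [2]:

$$\Phi_p=5.955\cdot10^{10},\qquad\Phi_{\rm Be}=4.93^{+0.10}_{-0.08}\cdot10^9,\qquad\Phi_{\rm B}=(5.20\pm0.10)\cdot10^6.\tag{9}$$

Then $\Psi=5.35\cdot10^{10}$ and $5700\,\Phi_{\rm B}=2.96\cdot10^{10}$. The allowed ranges are collected in Table 2.

Table 2. Allowed fluxes, for central values of the inputs. The fourth column takes $X_{14}=0.005$ and $X_{16}=0.009$. The last two columns are from [2], whose fit ties the CNO fluxes together in the SSM ratios.

| flux | luminosity and (1) | a)–d) | a)–d), given abundances | global fit | SSM (GS98) |
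|---|---|---|---|---|---|
| Be ($10^9$) | 0–33 | 0.6–13.3 | 0.6–13.3 | $4.93^{+0.10}_{-0.08}$ | 4.85 |
| $^{15}$O ($10^8$) | 0–340 | ≤13.4 | 1.48–2.68 | $2.53^{+0.34}_{-0.29}$ | 2.07 |
| $^{17}$F ($10^6$) | 0–23000 | ≤26 | 2.9–9.4 | 5.5 | 5.35 |

The Be row does not use the measured Be flux. Its upper end follows from (6), with $H\le0.738$ from c) and $\Phi_p\le6.49\cdot10^{10}-0.958\,\Phi_{\rm Be}$ from the luminosity. Its lower end is the argument of [10] under our looser assumptions, and is not new.

The spectra of $^{15}$O and $^{17}$F end at 1.732 and 1.738 MeV, so detectors see only their sum. If (1) is all one imposes, any $\Phi_{\rm F}$ up to half the measured sum, $1.3\cdot10^8$, fits as well as the standard value. Using only $X_{16}\le0.025$ from c), eq. (8) gives

$$\Phi_{\rm F}\le2.6\cdot10^7.\tag{10}$$

This is five times smaller. For $X_{16}\le0.01$ it is twelve times smaller.

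Eq. (6) can also be read as a statement about the Sun. With (9) it requires $H\ge0.0242$. The error is 15%: 13% from nuclear physics and 8% from the fluxes, whose anticorrelated errors we add linearly. For $X\ge0.975-Y$, the quantity in $H$ is at most $Y^2(1.975-Y)/32(0.975-Y)^3$, which increases with $Y$. Hence

$$Y^+\ge0.345\pm0.015.\tag{11}$$

The envelope has $Y\approx0.25$, and calibrated models start from $Y=0.26$–$0.27$ [7]. Even $Y\le0.28$ would give $H\le0.0124$, which is short by 4.5 standard deviations in $\ln H$. Neutrinos thus show that the core is enriched in helium, without help from helioseismology or from an evolutionary calculation.

Solar models enter (11) only through the extraction of the fluxes (9). A shift of 3% in $\Phi_{\rm Be}$ moves the limit by 0.01.

## 4. What Beryllium tells us

Put $v_0=k_{17}/k_e$ and $K=k_{34}/(k_{11}k_{33})^{1/2}$. The local ratio of B to Be neutrinos is $v=r_{\rm B}/r_{\rm Be}=v_0/m$. Everything rests on the two combinations

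$$D=\frac{K^2}{v_0}=\frac{k_{34}^2k_e}{k_{11}k_{33}k_{17}},\qquad C=\frac{k_{114}}{k_{34}}\Big(\frac{k_{33}}{k_{11}}\Big)^{1/2}v_0^{-2/3},\tag{12}$$

in which the Coulomb barriers almost cancel:

$$2\beta_{34}-\beta_{11}-\beta_{33}-\beta_{17}=-2.666,$$
$$\beta_{114}-\beta_{34}+\tfrac12(\beta_{33}-\beta_{11})-\tfrac23\beta_{17}=0.081.$$

From (2) and (3),

$$v_0=4.748\cdot10^{15}\,(s_{17}/s_e)\,T_6^{-1/6}\,e^{-102.625t+4\Lambda},$$
$$D=31.39\,\sigma_D\,T_6^{1/6}\,e^{2.666t-\Lambda},\qquad C=585.3\,\sigma_C\,T_6^{1/9}\,e^{-0.081t+11\Lambda/6}.\tag{13}$$

Here $\sigma_D$ and $\sigma_C$ are the combinations (12) of the factors $s$. One has $0.909<\sigma_D<0.912$ for $10\le T_6\le20$. The factor $\sigma_C$ equals 0.920, 0.917 and 0.916 at $T_6=10$, 15 and 17.11, the last being the highest temperature allowed by c) and d).

Between $T_6=10$ and 17.11, $v_0$ grows by a factor of more than 2000. Meanwhile $Ce^{-11\Lambda/6}$ rises only from 670 to 713. Likewise $De^{\Lambda}$ falls only from 144.4 to 129.1, and it reaches 126 at $T_6=20$.

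We can now prove (6). By the definition of the rates, whatever the $^3$He abundance,

$$r_{34}^2=4y^2K^2r_{11}r_{33}.\tag{14}$$

For $T_6\ge10$ we have $K^2=Dmv\le145\,mv$. For $T_6<10$ we have $K^2<1.2\cdot10^{-3}$, because $K$ increases with $T$ and $\Lambda$. Since $m\ge1$, it follows that $K^2\le145\,m(v+10^{-5})$ everywhere.

Multiply (14) by $r_{\rm Be}$, and use $r_{\rm Be}\le r_{34}$ and $y^2m\le H$:

$$r_{\rm Be}^3\le580\,H\,r_{11}\,r_{33}\,(r_{\rm B}+10^{-5}r_{\rm Be}).$$

Take the cube root and integrate over the Sun. Hölder's inequality, with three equal exponents, gives

$$\Phi_{\rm Be}^3\le580\,H\,\Phi_{pp}\,\Phi_{33}\,(\Phi_{\rm B}+10^{-5}\Phi_{\rm Be}).$$

Finally $\Phi_{pp}\le\Phi_p$, and $2\Phi_{33}\le\Phi_p-\Phi_{\rm Be}$ by (4). This proves (6).

The second cancellation links the CN cycle to the pp chain. Let $q=(r_{11}/2r_{33})^{1/2}$, so that $n_1/n_3=q\,(2k_{33}/k_{11})^{1/2}$. Since $n_{14}/n_4=2X_{14}/7Y$,

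$$F\equiv\frac{r_{\rm O}}{X_{14}\,r_{34}}=\frac{2\sqrt2}{7}\,C\,\frac{m^{2/3}}{Y}\,v^{2/3}\,q.\tag{15}$$

Apart from slowly varying factors, then, $r_{\rm O}\propto X_{14}\,r_{\rm Be}^{1/3}\,r_{\rm B}^{2/3}$.

By (14), local equilibrium of $^3$He reads $q^2=1+zq$. Thus

$$q=q(z)=\frac z2+\sqrt{1+\frac{z^2}4},\qquad z=\sqrt2\,yK=y\sqrt{2Dmv}.\tag{16}$$

We shall use $w\equiv d\ln q/d\ln z=z/\sqrt{4+z^2}<1$. In particular $q/Y$ decreases with $Y$ at fixed $X$, $T$ and $\Lambda$.

## 5. Cool, helium-rich cores?

A cooler core makes more CNO neutrinos for each B neutrino. It also makes more Be neutrinos, and this is what limits $\Phi_{\rm O}$. We claim that wherever $T_6\ge10$

$$F\le3.3+7000\,v.\tag{17}$$

In (15) and (16) use $C\le714\,e^{11\Lambda/6}$, $D\le145\,e^{-\Lambda}$ and $Y\ge0.975-X$. At fixed $v$ the resulting bound increases with $\Lambda$, since $11/6>w/2$. We may therefore set $\Lambda=0.06$, which gives

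$$F\le323\,g(X)\,v^{2/3}\,q\big(\zeta(X)\sqrt v\big),$$
$$g=\frac{m^{2/3}}{0.975-X},\qquad\zeta=\frac{0.975-X}{4X}\sqrt{274\,m}.$$

By (5), $v\le V(X)\equiv v_0(T_s(X))/m$, with $v_0$ evaluated at $\Lambda=0.06$.

The function $\ln g$ is convex and $\zeta$ is decreasing. So is $V$: since $d\ln v_0/d\ln T>12$,

$$\frac{d\ln V}{dX}<-\frac{60}{3+5X}+\frac1{X(1+X)}<0.$$

On an interval $X_1\le X\le X_2$, with $G=\max\{g(X_1),g(X_2)\}$, we thus have

$$F\le\varphi(v)\equiv323\,G\,v^{2/3}\,q\big(\zeta(X_1)\sqrt v\big),\qquad0\le v\le V(X_1).$$

Differentiation gives

$$\frac{v\varphi'}{\varphi}=\frac23+\frac w2,\qquad\frac{v^2\varphi''}{\varphi}=-\frac29+\frac{5w}{12}+\frac{w^2}4-\frac{w^3}4.$$

The last polynomial increases on $0\le w\le1$ and is still negative at $z=1$. So $\varphi$ is concave up to a point beyond $z=1$, and convex afterwards.

On the concave part, $\varphi$ lies below its tangent $\ell$ at any point $v_1$ with $z<1$. On the convex part, $\varphi-7000v$ is largest at an end. Therefore

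$$\varphi(v)-7000v\le M\equiv\max\{\ell(0),\ \ell(V)-7000V,\ \varphi(V)-7000V\}.$$

Table 3 shows that $M<3.3$ on every interval, which proves (17).

Table 3. Verification of (17). The values of $G$, $\zeta$, $V$ and $M$ are rounded upwards. Only the first row reaches the convex part, and there $\varphi(V)=61.1$.

| $X_1$–$X_2$ | $G$ | $\zeta$ | $10^3V$ | $10^3v_1$ | $\varphi(v_1)$ | $\varphi'(v_1)$ | $M$ |
|---|---|---|---|---|---|---|---|
| 0.30–0.35 | 2.481 | 13.71 | 8.58 | 2.0 | 17.205 | 6996 | 3.22 |
| 0.35–0.45 | 2.618 | 10.27 | 4.74 | 1.4 | 12.809 | 6963 | 3.07 |
| 0.45–0.50 | 2.759 | 6.13 | 1.47 | 1.0 | 9.817 | 7018 | 2.83 |
| 0.50–0.55 | 2.958 | 4.82 | 0.828 | 0.828 | 9.029 | 7647 | 3.24 |
| 0.55–0.60 | 3.231 | 3.80 | 0.472 | 0.472 | 6.593 | 9600 | 3.29 |
| 0.60–0.65 | 3.607 | 2.99 | 0.272 | 0.272 | 5.013 | 12510 | 3.11 |
| 0.65–0.70 | 4.139 | 2.34 | 0.158 | 0.158 | 3.965 | 16920 | 2.86 |
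| 0.70–0.75 | 4.926 | 1.80 | 0.093 | 0.093 | 3.295 | 23770 | 2.65 |

The first row also gives $v\le8.58\cdot10^{-3}$, which is the origin of the lower Be limit in Table 2. As $r_{34}=(1+v)r_{\rm Be}$, eq. (17) becomes

$$r_{\rm O}/X_{14}\le3.3\,r_{\rm Be}+7100\,r_{\rm B}.$$

For $T_6<10$ we use instead $r_{\rm O}/X_{14}=(k_{114}/k_{11})\,r_{11}/7X$. The ratio $k_{114}/k_{11}$ increases with $T$ and $\Lambda$, and is below 0.0107 there. Hence $r_{\rm O}/X_{14}\le0.0051\,r_{11}$. Integrating over both regions gives the upper bound in (7).

For fluorine,

$$\frac{r_{\rm F}}{X_{16}}=\frac78\,\kappa\,\frac{r_{\rm O}}{X_{14}},\qquad\kappa=\frac{k_{116}}{k_{114}}=6.764\,\frac{s_{116}}{s_{114}}\,e^{-14.644t+\Lambda}.\tag{18}$$

The ratio $\kappa$ increases with $T$ and reaches $0.02096\,e^\Lambda$ at $T_6=17.11$. So $7\kappa/8\le0.0195$, and the upper bound in (8) follows.

Little has been lost in these estimates. Matter with $X=0.30$, $Y=0.675$, $T_6=14.63$ and $\Lambda=0.06$ has the observed ratio of B to Be neutrinos, and $F=10.0$. Cold hydrogen-rich matter can supply the remaining pp neutrinos. This gives $\Phi_{\rm O}=4.95\cdot10^{10}X_{14}$, so no argument from a)–d) can lower the $^{15}$O bound by more than 8%.

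## 6. Hot spots? (Or why Boron neutrinos never come alone)

One might try to make the B neutrinos in a small hot region and so escape the CNO neutrinos. From (15),

$$\frac{r_{\rm O}}{X_{14}\,r_{\rm B}}\ge\frac Fv=\frac{2\sqrt2}7\,\frac mY\,J\,q,\qquad J=Cv_0^{-1/3}.\tag{19}$$

Apart from the factors $s_{ij}$,

$$J\propto k_e\,T^{2/3}e^{34.13t+\Lambda/2},\qquad K\propto e^{-49.98t+3\Lambda/2}.$$

Consider first $T_6\ge10$, where $q=q(\sqrt2\,yK)$. The right side of (19) is smallest for $\Lambda=0$ and $Y=1-X$. We then have $z\le1.14$ for all $X\ge0.30$ and $T_6\le17.11$, so that $w<1/2$. Consequently

$$\frac{d\ln(Jq)}{d\ln T}<0.25-\frac{34.13}3\,t+\frac12\cdot\frac{49.98}3\,t<0,$$

where 0.25 bounds the contribution of the prefactors and $t\ge0.388$.

On an interval $X_1\le X\le X_2$ we therefore get a lower bound by taking $J$ and $K$ at $T_s(X_1)$, $y$ at $X_2$, and the least value of $m/Y=(1+X)/2X(1-X)$. The absolute minimum of $m/Y$ is 2.914, at $X=\sqrt2-1$. Table 4 shows that $F/v>5700$ on every interval.

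Table 4. Verification of the lower bound, at $\Lambda=0$. The last row uses only $q\ge1$.

| $X_1$–$X_2$ | $T_s(X_1)$ | $10^3v_0$ | $J$ | $K$ | $\min m/Y$ | $z$ | $F/v\ge$ |
|---|---|---|---|---|---|---|---|
| 0.30–0.32 | 17.111 | 14.62 | 2915 | 1.374 | 3.033 | 1.032 | 5860 |
| 0.32–0.34 | 16.739 | 10.97 | 3199 | 1.192 | 2.986 | 0.818 | 5740 |
| 0.34–0.36 | 16.383 | 8.262 | 3508 | 1.037 | 2.951 | 0.652 | 5760 |
| 0.36–0.40 | 16.042 | 6.247 | 3841 | 0.903 | 2.917 | 0.479 | 5730 |
| 0.40–0.45 | 15.400 | 3.613 | 4588 | 0.689 | 2.914 | 0.298 | 6260 |
| 0.45–0.75 | 14.667 | 1.859 | 5694 | – | 2.914 | – | 6700 |

For $T_6<10$, $J$ exceeds its value at $T_6=10$ and $\Lambda=0$, so $J>3.5\cdot10^4$. Also $q\ge1/3$ by b), because $q\propto1/n_3$. Hence $F/v>1.3\cdot10^4$. Integration gives the lower bound in (7).

Matter with $X=0.34$, $Y\simeq0.66$, $T_6=16.38$ and $\Lambda=0$ has $r_{\rm O}/X_{14}r_{\rm B}\simeq6000$. The coefficient 5700 is thus within 6% of the best possible.

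For fluorine, $\kappa J\propto k_eT^{2/3}e^{19.48t+3\Lambda/2}$ decreases with $T$. At $\Lambda=0$ it equals 61.1 for $T_6=17.11$ and 251 for $T_6=10$. Since $q\ge1$ in hot matter and $q\ge1/3$ in cold matter, $\kappa Jq\ge61$ everywhere. Eqs. (18) and (19) then give

$$\frac{r_{\rm F}}{X_{16}\,r_{\rm B}}\ge\frac{\sqrt2}4\cdot2.914\cdot61>62,$$

which completes the proof of (8).

## 7. Prospects for CNO neutrinos

What can a CNO experiment establish if the profiles are left free? With the carbon converted to nitrogen, the low- and high-metallicity compositions of [7] correspond to $X_{14}\approx4.2\cdot10^{-3}$ and $5.0\cdot10^{-3}$ in the core. Oxygen burning adds a little near the centre. For these two values, eq. (7) gives

$$1.24\le\Phi_{\rm O}/10^8\le2.25\qquad\text{and}\qquad1.48\le\Phi_{\rm O}/10^8\le2.68.$$

A flux outside one of these intervals, beyond the nuclear error, excludes the corresponding abundance. No change of opacity or energy transport compatible with a)–d) could rescue it.

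The present value of $\Phi_{\rm O}$ implies

$$X_{14}^+\ge(4.7\pm0.7)\cdot10^{-3},\qquad X_{14}^-\le(8.5\pm1.5)\cdot10^{-3}.$$

Low metallicity is therefore not excluded in this wide class of Suns. The tension of about $2\sigma$ found in [3] relies on more knowledge of the core than a)–d) provide. To do without that knowledge, both $\Phi_{\rm O}$ and $S_{114}$ must be measured better.

We have no comparable upper bound for $^{13}$N neutrinos, since they also count the burning of fresh carbon, which depends on the history of the Sun. Future fits can leave $\Phi_{\rm N}$ free and impose (7) and (8) in place of the SSM ratios.

\*\*\*

The idea of playing the Be, B and CNO fluxes against one another is from [1]. The use of B neutrinos as a thermometer for the CN cycle is from [6], and the helioseismic ceiling on $r_{\rm B}/r_{\rm Be}$ is from [10]. The local rate formulae are standard [7,11]. To our knowledge the inequalities (6)–(8) are new.
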